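\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathfrak h}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BW}{\Lambda_{16}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\dim_*}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large A Short Determination of the Automorphism Group\\ of $V_L^+$ for an even lattice $L$ without roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimakura's description of the automorphism group of the vertex operator algebra $V_L^+$, for an even lattice $L$ without roots, is given a shorter proof. The stabilizer and the orbit of $V_L^-$, the generation by trialities, and the criterion for extra automorphisms are obtained without fusion rules, classification theorems for lattices, or the subgroup structure of orthogonal groups.
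\end{abstract}

\section*{Introduction}
The symmetries of an orbifold of a vertex operator algebra (VOA) need not all come from the VOA itself. The basic example is the subVOA $V_L^+$ of the lattice VOA $V_L$ fixed by the lift $\theta$ of $-1$. An automorphism of $V_L^+$ is called \emph{extra} if it is not induced by the centralizer of $\theta$ in $\Aut(V_L)$. The triality of Frenkel, Lepowsky and Meurman \cite{FLM} is extra. Lattices of rank one were treated in \cite{DG}, and $\sqrt2E_8$ in \cite{Gr}.

Shimakura \cite{Sh1} settled the case of an arbitrary even lattice without roots. He determined the stabilizer $H_L$ and the orbit $Q_L$ of the module $V_L^-$. He deduced that $\Aut(V_L^+)$ is generated by $H_L$ and trialities, and that extra automorphisms exist exactly when $L$ is obtained by Construction B. He also found $\F_2$-vector spaces of modules on which the group acts. We reprove all these results; they are stated together in Section \ref{S:main}.

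The difficulty lies in the possibility that $Q_L$ contains modules of twisted type. In \cite{Sh1} this case is reduced to $\sqrt2E_8$ and the Barnes--Wall lattice $\BW$ by means of the fusion rules \cite{ADL}, a theta series identity and Quebbemann's theorem \cite{Qu}. Generation is then checked by computing the two groups, using quadratic forms, the structure of $O(\BW)$ and maximal subgroups of orthogonal groups. The sequel \cite{Sh2}, which allows roots, avoids \cite{Qu}. It uses instead the fusion rules, the action of triality on modules of twisted type, and the classification of doubly even codes of length $16$. The analogue for odd primes, due to Lam and Shimakura \cite{LS}, also rests on fusion rules.

\medskip

Here this case is handled by two counting arguments.
\begin{enumerate}
\item The theta series of the dual lattice $L^\circ$ shows that $L^\circ$ has $135\cdot2n$ vectors of norm $2$, where $n$ is the rank. They lie in at most $135$ cosets of $L$, and a coset holds at most $2n$ of them. So these cosets are all full, and a full coset exhibits $L$ as a Construction B lattice.
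\item The untwisted part of $Q_L$ has odd size greater than $1$, and the twisted part is an orbit of a $2$-subgroup of $H_L$. By Lagrange's theorem, the untwisted part cannot be the orbit of a group lying between $H_L$ and $\Aut(V_L^+)$. Generation follows without computing any group.
\end{enumerate}
We also obtain the stabilizer from the invariant bilinear form, without the results of \cite{DM,DN1} used in \cite{Sh1}, and the triality from three matrices in $SL_2(\C)$. As a result, the only deep input on $V_L^+$ needed for the stabilizer, the orbit and the generators is the list of its irreducible modules \cite{DN2,AD}, which \cite{Sh1,Sh2} use as well. Fusion rules are needed only for the two assertions that are statements about them.

The framework is taken from \cite{Sh1}: the action on irreducible modules, the comparison of graded dimensions, the transformation of the theta series, and Lemma \ref{L:frame}. The use of $\mathfrak{sl}_2$ to produce triality is the idea of \cite{FLM}; see also \cite{DG}. Recovering a product from a module and an invariant form is a standard device (cf.\ \cite{FHL}). No result of \cite{Sh1,Sh2,LS} is assumed.

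\medskip

Section \ref{S:pre} contains the arguments on lattices. Section \ref{S:VL} recalls the modules of $V_L^+$ and constructs the trialities. The main results are proved in Section \ref{S:aut}, and Section \ref{S:ex} gives examples.

\medskip

VOAs are over $\C$, and lattices are positive-definite of rank $n\ge1$. For $U\subset\R^n$ we write $U_2$ for the set of vectors of norm $2$ in $U$, and $\Theta_U=\sum_{v\in U}q^{\la v,v\ra/2}$ with $q=e^{2\pi i\tau}$. A root of $L$ is an element of $L_2$.

\section{Preliminaries}\label{S:pre}
This section fixes notation and proves the facts on lattices that we need.

\subsection{Conjugate modules}
Let $V$ be a VOA, $g\in\Aut(V)$, and $(M,Y_M)$ a $V$-module. The vertex operators $Y_M(gv,z)$ make $M$ into a module $M^g$. In this way $\Aut(V)$ permutes the isomorphism classes of irreducible modules. It preserves the graded dimension $\ch M=\sum_r(\dim M_r)q^r$ and the fusion rules.

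\subsection{Frames and Construction B}
Let $\alpha_1,\dots,\alpha_n$ be an orthogonal basis of $\R^n$ consisting of vectors of norm $2$. For $J\subset\Omega=\{1,\dots,n\}$ put $\alpha_J=\sum_{j\in J}\alpha_j$, and put $\rho=\alpha_\Omega/2$. A doubly even binary code $C$ on $\Omega$ gives the even lattices
\[
L_B(C)=\sum_{c\in C}\Z\tfrac12\alpha_c+\sum_{j,k\in\Omega}\Z(\alpha_j+\alpha_k),\qquad L_A(C)=L_B(C)+\Z\alpha_1 .
\]
The first is said to be \emph{obtained by Construction B}. Its determinant is $2^{n+2-2\dim C}$. The function $\la\rho,\cdot\ra$ is even on its generators and equals $1$ on $\alpha_1$, so
\begin{equation}\label{E:B}
L_B(C)=\{v\in L_A(C)\mid\la\rho,v\ra\in2\Z\}.
\end{equation}
The code $\{\emptyset,\Omega\}$ of length $8$ gives $\sqrt2E_8$, and the Reed--Muller code $RM(1,4)$ gives $\BW$ \cite{CS}.

Let $L$ be an even lattice without roots. By a \emph{frame} of $L$ we mean a coset $\lambda+L$ with $\lambda\in L^\circ\cap\frac12L$ and $|(\lambda+L)_2|=2n$. Let $F_L$ be the set of frames.

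\begin{lem}\label{L:frame}
Let $L$ be an even lattice without roots and let $\lambda\in L^\circ\cap\frac12L$. Then $|(\lambda+L)_2|\le2n$. If equality holds, then $L=L_B(C)$ and $L\cup(\lambda+L)=L_A(C)$ for some doubly even code $C$ and some basis $\{\alpha_j\}\subset(\lambda+L)_2$. In particular, $F_L\ne\emptyset$ if and only if $L$ is obtained by Construction B.
\end{lem}

\begin{proof}
If $x,y\in(\lambda+L)_2$ and $y\ne\pm x$, then $x\pm y$ are non-zero vectors of $L$. Hence $4\pm2\la x,y\ra\ge4$, and $\la x,y\ra=0$. This gives the bound, and in the case of equality an orthogonal basis $\{\alpha_j\}\subset(\lambda+L)_2$.

In that case $N=L\cup(\lambda+L)$ is an even lattice containing $E=\bigoplus_j\Z\alpha_j$. So $N\subset E^\circ=\frac12E$, and $N=L_A(C)$ for the doubly even code $C\cong N/E$. Let $\zeta:N\to\{\pm1\}$ be the character with kernel $L$. The character $\zeta(v)(-1)^{\la\rho,v\ra}$ is trivial on $E$, so it equals $(-1)^{\la\alpha_J,v\ra}$ for some $J$. Negating the $\alpha_j$ with $j\in J$ preserves $C$ and replaces $\rho$ by $\rho-\alpha_J$. After this change, $L=L_B(C)$ by (\ref{E:B}).

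Conversely, if $L=L_B(C)$, then $\alpha_1+L$ contains all the $\pm\alpha_j$ and is a frame.
\end{proof}

An even lattice $L$ is \emph{$2$-elementary totally even} if $2L^\circ\subset L$ and all norms in $L^\circ$ are integers. The second condition implies the first, since it gives $2\la L^\circ,L^\circ\ra\subset\Z$. For such a lattice, $\la\lambda,\lambda\ra\bmod2$ is a quadratic form on the $\F_2$-space $L^\circ/L$, and its bilinear form $2\la\lambda,\beta\ra\bmod2$ is non-singular.

\begin{lem}\label{L:135}
Let $L$ be a $2$-elementary totally even lattice without roots, of rank $n\in\{8,16\}$ and determinant $2^8$, with $|(L^\circ)_2|=135\cdot2n$. Then $|F_L|=135$, and $L$ is isomorphic to $\sqrt2E_8$ or $\BW$.
\end{lem}

\begin{proof}
A non-singular quadratic form on $\F_2^8$ vanishes on $135$ or $119$ non-zero vectors. So $(L^\circ)_2$ meets at most $135$ cosets of $L$, each in at most $2n$ vectors. Both bounds must be attained, and $|F_L|=135$.

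By Lemma \ref{L:frame}, $L=L_B(C)$. The determinant gives $\dim C=1$ for $n=8$ and $\dim C=5$ for $n=16$. By (\ref{E:B}) we have $\rho\in2L^\circ\subset L$, so $\Omega\in C$. This settles $n=8$.

Let $n=16$. As $L$ has no roots, $C$ has no word of weight $4$, hence none of weight $12$. So all non-zero words of a complement $C'$ to $\{\emptyset,\Omega\}$ in $C$ have weight $8$. The coordinates are thus $16$ linear forms $\ell_j$ on $C'\cong\F_2^4$ with $\sum_j(-1)^{\ell_j(c)}=0$ for $c\ne0$. By Fourier inversion each linear form occurs exactly once, which means that $C\cong RM(1,4)$.
\end{proof}

\subsection{A theta series}
Put $\Phi=\prod_{m\ge1}(1-q^m)$ and $\eta=q^{1/24}\Phi$. Define
\begin{align*}
\varphi_0&=\frac{\Phi}{\prod_{m\ge1}(1+q^m)}=\frac{\eta(\tau)^2}{\eta(2\tau)}=1-2q+\cdots,\\
\varphi_1&=\frac{q^{1/16}\Phi}{\prod_{m\ge1}(1-q^{m-1/2})}=\frac{\eta(\tau)^2}{\eta(\tau/2)}=q^{1/16}(1+q^{1/2}+\cdots),\\
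\varphi_2&=\frac{q^{1/16}\Phi}{\prod_{m\ge1}(1+q^{m-1/2})}=\frac{\eta(\tau/2)\eta(2\tau)}{\eta(\tau)}=q^{1/16}(1-q^{1/2}+\cdots).
\end{align*}

\begin{pro}\label{P:theta}
Let $(n,\eps)$ be $(8,-)$ or $(16,+)$, and let $L$ be an even lattice of rank $n$ such that
\begin{equation}\label{E:theta}
\Theta_L=\varphi_0^n+d(\varphi_1^n+\eps\varphi_2^n)
\end{equation}
for some $d>0$. Then $L$ is $2$-elementary totally even. If $L$ has no roots, then $|F_L|=135$ and $L$ is isomorphic to $\sqrt2E_8$ or $\BW$.
\end{pro}

\begin{proof}
We have $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$. Hence $\tau\mapsto-1/\tau$ takes $\varphi_0,\varphi_1,\varphi_2$ to $\sqrt{-i\tau}$ times $\sqrt2\varphi_1,\ \varphi_0/\sqrt2,\ \varphi_2$ respectively. By Poisson summation it takes $\Theta_L$ to $(-i\tau)^{n/2}(\det L)^{-1/2}\Theta_{L^\circ}$. Transforming (\ref{E:theta}) and comparing constant terms, we get
\[
\det L=2^n/d^2,\qquad \Theta_{L^\circ}=\varphi_0^n+2^nd^{-1}\varphi_1^n+\eps2^{n/2}\varphi_2^n .
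\]
The last series involves only powers of $q^{1/2}$. So all norms in $L^\circ$ are integers, which proves the first assertion.

If $L$ has no roots, the coefficient of $q$ in (\ref{E:theta}) vanishes. This gives $d=1$ for $n=8$ and $d=16$ for $n=16$, so $\det L=2^8$. The coefficient of $q$ in $\Theta_{L^\circ}$ is
\[
-16+2048+128=135\cdot16\quad\text{or}\quad-32+4096+256=135\cdot32
\]
respectively, and Lemma \ref{L:135} applies.
\end{proof}

\section{Vertex operator algebra $V_L^+$}\label{S:VL}
In this section $L$ is any even lattice. Our reference for the constructions is \cite{FLM}.

\subsection{$V_L$ and its automorphisms}
Let $\h=\C\otimes_\Z L$, identified with $\h(-1)\1\subset(V_L)_1$. We have $V_L=\bigoplus_{\alpha\in L}M(1)\otimes e^\alpha$, where the summands are inequivalent irreducible modules for the Heisenberg operators $h(m)$. A character $t\in\T_L=\Hom(L,\C^\times)$ acts on $V_L$ as an automorphism, by the scalar $t(\alpha)$ on $M(1)\otimes e^\alpha$.

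Let $\hat L$ be the central extension of $L$ by $\la\kappa\ra\cong\Z_2$ with commutator $\kappa^{\la\bar a,\bar b\ra}$. Its automorphisms that induce isometries of $L$ form a subgroup $O(\hat L)$ of $\Aut(V_L)$, and
\[
1\to\Hom(L,\{\pm1\})\to O(\hat L)\to O(L)\to1
\]
is exact. The kernel consists of the characters $f_\beta=(-1)^{\la\beta,\cdot\ra}$ with $\beta\in L^\circ$. The involution $\theta(a)=a^{-1}\kappa^{\la\bar a,\bar a\ra/2}$ lifts $-1$. It is central in $O(\hat L)$, is compatible with passing to sublattices, and satisfies $\theta t\theta=t^{-1}$ for $t\in\T_L$. Its eigenspaces on $V_L$ are $V_L^\pm$.

\begin{lem}\label{L:torus}
Suppose that $g\in\Aut(V_L)$ preserves $\h$. Then $g|_\h\in O(L)$, and $g\in\T_L\hat g$ for any lift $\hat g\in O(\hat L)$ of $g|_\h$.
\end{lem}

\begin{proof}
Since $gh(m)g^{-1}=(gh)(m)$, the map $g$ is an isometry of $\h$ and carries $M(1)\otimes e^\alpha$ to $M(1)\otimes e^{g\alpha}$. Hence $gL=L$. Now $g\hat g^{-1}$ commutes with all $h(m)$, so it is a scalar $t(\alpha)$ on $M(1)\otimes e^\alpha$. As $Y(e^\alpha,z)e^\beta\ne0$, the function $t$ is multiplicative.
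\end{proof}

\subsection{Irreducible $V_L^+$-modules}
For $\lambda\in L^\circ\cap\frac12L$, the $V_L$-module $V_{\lambda+L}$ has an involution $\theta$ with $\theta Y(v,z)\theta=Y(\theta v,z)$. It exchanges $M(1)\otimes e^\gamma$ and $M(1)\otimes e^{-\gamma}$, and its eigenspaces are denoted by $V_{\lambda+L}^\pm$.

Put $K=\{a^{-1}\theta(a)\mid a\in\hat L\}$. The center of $\hat L/K$ is an extension of $(L\cap2L^\circ)/2L$ by $\la\kappa\ra$. Each of its characters $\chi$ with $\chi(\kappa)=-1$ belongs to a unique irreducible $\hat L/K$-module $T_\chi$. The twisted module $V_L^{T_\chi}=M(1)(\theta)\otimes T_\chi$ splits into parts $V_L^{T_\chi,\pm}$ of even and odd degree in the operators $h(m)$, $m\in\frac12+\Z$.

\begin{thm}[\cite{DN2,AD}]\label{T:AD}
Up to isomorphism, the irreducible $V_L^+$-modules are $V_{\lambda+L}^\pm$ for $\lambda\in L^\circ\cap\frac12L$, $V_{\mu+L}$ for $\mu\in L^\circ\setminus\frac12L$, and $V_L^{T_\chi,\pm}$. The only isomorphisms among them are $V_{\mu+L}\cong V_{-\mu+L}$.
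\end{thm}

We write $[\lambda]^\pm$, $[\mu]$, $[\chi]^\pm$ for their classes and $S_L$ for the set of all classes. The classes $[\chi]^\pm$ are called \emph{twisted}, and the others \emph{untwisted}. For $\lambda\notin L$ and $d=\dim T_\chi$, the constructions give
\begin{equation}\label{E:ch}
\begin{aligned}
2\Phi^n\ch[0]^\pm&=\Theta_L\pm\varphi_0^n,&\qquad2\Phi^n\ch[\lambda]^\pm&=\Theta_{\lambda+L},\\
2\Phi^n\ch[\chi]^\pm&=d(\varphi_1^n\pm\varphi_2^n),&2\Phi^n\ch[\mu]&=2\Theta_{\mu+L}.
\end{aligned}
\end{equation}
In particular $[0]^-$, $[\chi]^+$, $[\chi]^-$ have lowest weights $1$, $\frac n{16}$, $\frac n{16}+\frac12$.

For $\beta\in L^\circ$ put $\chi_\beta(a)=(-1)^{\la\beta,\bar a\ra}\chi(a)$.

\begin{lem}\label{L:f}
The automorphism $f_\beta$ fixes or exchanges the classes $[\lambda]^\pm$ according as $2\la\beta,\lambda\ra$ is even or odd, and it sends $[\chi]^\eps$ to $[\chi_\beta]^\eps$. Consequently the following are orbits of $\Hom(L,\{\pm1\})$:
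\begin{itemize}
\item the pair $\{[\lambda]^+,[\lambda]^-\}$, for each $\lambda\notin L$;
\item the set of all $[\chi]^\eps$ with a given sign $\eps$. Its size $|(L\cap2L^\circ)/2L|$ is a power of $2$.
\end{itemize}
\end{lem}

\begin{proof}
The operator $u=\exp(\pi i\beta(0))$ is an isomorphism from $V_{\lambda+L}$ to its conjugate by $f_\beta$, and $\theta u\theta=u^{-1}=(-1)^{2\la\beta,\lambda\ra}u$. If $\lambda\notin L$, some $\beta$ makes the exponent odd.

The twisted vertex operator of a vector in $M(1)\otimes e^{\bar a}$ is the product of an operator on $M(1)(\theta)$ and the action of $a$ on $T_\chi$. So conjugating by $f_\beta$ replaces $T_\chi$ by $T_{\chi_\beta}$. Finally, any two $\chi$ differ by a character of $(L\cap2L^\circ)/2L$, and such a character extends to $L/2L$.
\end{proof}

\subsection{Extra automorphisms of $V_L^+$}
Let $L$ have no roots. A \emph{triality} for a frame $\lambda+L$ is an automorphism of $V_L^+$ sending $[0]^-$ to one of $[\lambda]^\pm$. The involutions of \cite[Chapter 11]{FLM}, which are the generators used in \cite{Sh1}, have this property, and it is the only property of them that we need.

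\begin{pro}\label{P:tri}
Every frame $\lambda+L$ has a triality.
\end{pro}

\begin{proof}
Write $N=L\cup(\lambda+L)=L_A(C)$ and $L=L_B(C)$ as in Lemma \ref{L:frame}. By (\ref{E:B}), the involution $\zeta=\exp(\pi i\rho(0))$ of $V_N$ is $1$ on $V_L$ and $-1$ on $V_{\lambda+L}$.

The vectors $\alpha_j$ and $e^{\pm\alpha_j}$ span $n$ commuting copies of $\mathfrak{sl}_2$ in $(V_N)_1$. A diagonal copy has Cartan element $\sum_j\alpha_j=2\rho$. Its zero modes are derivations preserving the finite-dimensional spaces $(V_N)_m$, so they integrate to a homomorphism $\Delta:SL_2(\C)\to\Aut(V_N)$. Put
\[
x=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad y=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad w=\frac{x+y}{\sqrt2}.
\]
Then $\Delta(x)=\zeta$, and $\Delta(y)$ negates every $\alpha_j$. By Lemma \ref{L:torus}, $\Delta(y)=t\theta$ with $t\in\T_N$. Choose $s\in\T_N$ with $s^2=t$. Since $s^{-1}(t\theta)s=\theta$ and $s$ commutes with $\zeta$, we may conjugate $\Delta$ by $s$ and assume that $\Delta(x)=\zeta$ and $\Delta(y)=\theta$.

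Conjugation by $w$ exchanges $x$ and $y$, so conjugation by $\Delta(w)$ exchanges $\zeta$ and $\theta$. Therefore $\Delta(w)$ preserves their common fixed space $V_L^+$. It also exchanges the joint eigenspaces with $(\zeta,\theta)=(1,-1)$ and $(-1,1)$. These are $V_L^-$ and one of $V_{\lambda+L}^\pm$.
\end{proof}

\section{Automorphism group of $V_L^+$}\label{S:aut}
Let $H_L$ and $Q_L$ denote the stabilizer and the orbit of $[0]^-\in S_L$ under $\Aut(V_L^+)$. We determine them in turn, and then consider the fusion rules.

\subsection{The stabilizer}
\begin{pro}\label{P:stab}
For any even lattice $L$, restriction gives an isomorphism $C_{\Aut(V_L)}(\theta)/\la\theta\ra\to H_L$. If $L$ has no roots, then $C_{\Aut(V_L)}(\theta)=O(\hat L)$.
\end{pro}

\begin{proof}
The centralizer preserves $V_L^\pm$, so it maps into $H_L$. An element of the kernel is a scalar on $V_L^-$ by Schur's lemma. This scalar is $\pm1$, because the form on $\h$ is preserved. Thus the kernel is $\la\theta\ra$.

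For surjectivity we use the non-degenerate bilinear form on $V_L$ with $(\1,\1)=1$ and
\begin{equation}\label{E:inv}
(Y(u,z)v,w)=\bigl(v,Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})w\bigr),
\end{equation}
which exists by \cite{Li}. Taking $v=\1$ expresses the form through vertex operators. Hence $V_L^+\perp V_L^-$, and every automorphism of $V_L^+$ is an isometry of $V_L^+$.

Let $g\in H_L$. There is a linear bijection $\psi$ of $V_L^-$ with $\psi Y(a,z)=Y(ga,z)\psi$ for $a\in V_L^+$. The form $(\psi u,\psi v)$ on the irreducible module $V_L^-$ is again invariant. By Schur's lemma we can therefore rescale $\psi$ to be an isometry. Then $\tilde g=g\oplus\psi$ is an isometry of $V_L$ commuting with $\theta$ and with all $L(m)$. The identity
\[
\tilde gY(u,z)v=Y(\tilde gu,z)\tilde gv
\]
holds for $u\in V_L^+$ by construction, and so for $v\in V_L^+$ by skew-symmetry. For $u,v\in V_L^-$, pair both sides with $\tilde gw$, where $w\in V_L^+$. Then (\ref{E:inv}) reduces the identity to the previous case. Thus $\tilde g$ is an automorphism extending $g$.

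If $L$ has no roots, then $(V_L)_1=\h$, and $\Aut(V_L)=\T_LO(\hat L)$ by Lemma \ref{L:torus}. An element $t\hat g$ commutes with $\theta$ exactly when $t^2=1$, that is, when $t\in O(\hat L)$.
\end{proof}

\subsection{The orbit and the generators}
\begin{lem}\label{L:orbit}
Let $L$ be an even lattice, and let $W\in Q_L$ be different from $[0]^-$. Then one of the following holds.
\begin{enumerate}
\item $W=[\lambda]^\pm$ with $|(\lambda+L)_2|=2n+|L_2|$.
\item $W=[\chi]^\eps$, where $(n,\eps)$ is $(8,-)$ or $(16,+)$, and $L$ satisfies (\ref{E:theta}).
\end{enumerate}
\end{lem}

\begin{proof}
We apply (\ref{E:ch}) to the equation $\ch W=\ch[0]^-$. Clearly $W\ne[0]^+$. If $W=[\mu]$, then $2\Theta_{\mu+L}=\Theta_L-\varphi_0^n<\Theta_L$ for $0<q<1$. This is impossible, since Poisson summation gives $\Theta_{\mu+L}/\Theta_L\to1$ as $q\to1$. If $W=[\lambda]^\pm$, then $\Theta_{\lambda+L}=\Theta_L-\varphi_0^n$, and the coefficient of $q$ gives the first case. If $W=[\chi]^\eps$, the lowest weight determines $(n,\eps)$, and the equation is (\ref{E:theta}).
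\end{proof}

For $L$ without roots, put
\[
Q^0_L=\{[0]^-\}\cup\{[\lambda]^\pm\mid\lambda+L\in F_L\}.
\]

\begin{thm}\label{T:gen}
Let $L$ be an even lattice without roots. Then $Q_L^0$ is the set of untwisted classes in $Q_L$. The group $\Aut(V_L^+)$ is generated by $H_L$ and one triality for each frame, chosen arbitrarily.
\end{thm}

\begin{proof}
Let $G$ be the subgroup so generated, and let $Q'$ be the orbit of $[0]^-$ under $G$. By Proposition \ref{P:tri} and Lemma \ref{L:f}, we have $Q_L^0\subset Q'\subset Q_L$. Together with Lemma \ref{L:orbit}, this proves the first assertion. Since $H_L\subset G$, the second assertion amounts to $Q'=Q_L$.

Suppose that $Q'\ne Q_L$. Then $Q_L$ contains twisted classes, so $F_L\ne\emptyset$ by Lemma \ref{L:orbit} and Proposition \ref{P:theta}. The twisted classes in $Q_L$ all have the same sign. By Lemma \ref{L:f} they form a single orbit of $\Hom(L,\{\pm1\})\subset H_L$, of size $2^k$, say. Hence $Q'=Q_L^0$. It follows that
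\[
|G:H_L|=1+2|F_L|\quad\text{divides}\quad|\Aut(V_L^+):H_L|=1+2|F_L|+2^k .
\]
So an odd number greater than $1$ divides $2^k$, a contradiction.
\end{proof}

\subsection{Vector spaces of modules}
It remains to prove the two assertions about the fusion product $\times$. The fusion rules $N_{W^1W^2}^{W^3}$ are symmetric in $W^1$ and $W^2$, and in all three classes when these are self-contragredient \cite{FHL}. The product is associative by \cite{Hu}, as $V_L^+$ is $C_2$-cofinite \cite{ABD} and rational \cite{DJL}. From the tables of \cite{ADL} we need only the following, which involves no convention on the signs of general products.

\begin{thm}[{\cite[Sections 3.2 and 5]{ADL}}]\label{T:ADL}
The class $[0]^+$ is the identity for $\times$, and
\[
[0]^-\times[\lambda]^\pm=[\lambda]^\mp,\qquad[0]^-\times[\chi]^\pm=[\chi]^\mp .
\]
If $L$ is $2$-elementary totally even, then the following also hold.
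\begin{itemize}
\item Every class is self-contragredient.
\item $[\beta]^\delta\times[\lambda]^\eps$ is one of $[\beta+\lambda]^\pm$, and $[\beta]^\delta\times[\chi]^\eps$ is one of $[\chi_\beta]^\pm$.
\item No twisted class occurs in a product of two twisted classes.
\end{itemize}
\end{thm}

\begin{pro}\label{P:P}
If $L$ has no roots and $Q_L=Q_L^0$, then $P=Q_L\cup\{[0]^+\}$ is an $\F_2$-vector space under $\times$.
\end{pro}

\begin{proof}
Multiplication by $[0]^-$ preserves $P$, and $[0]^-\times[0]^-=[0]^+$. Conjugating by $\Aut(V_L^+)$ gives the same two facts for every element of $Q_L$.
\end{proof}

When $8\mid n$ and $L$ is $2$-elementary totally even, let $q_L(W)\in\F_2$ be twice the lowest weight of $W$, taken modulo $2$. This is the form of \cite{Sh1}; for a general theory of such forms, see \cite{EMS}.

\begin{pro}\label{P:quad}
Let $L$ be $2$-elementary totally even with determinant $2^m$. Then $S_L$ is an $\F_2$-vector space of dimension $m+2$ under $\times$. If $8\mid n$, then $q_L$ is an $\Aut(V_L^+)$-invariant quadratic form whose symplectic form is non-singular.
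\end{pro}

\begin{proof}
There are $2^{m+1}$ untwisted and $2^{m+1}$ twisted classes, and for fixed $\chi$ the map $\beta+L\mapsto\chi_\beta$ is a bijection onto the set of central characters. By Theorem \ref{T:ADL}, for twisted $y,y'$ there is thus exactly one untwisted $x$ with $x\times y=y'$. By symmetry $y\times y'=x$. So every product is a single class, and every square is $[0]^+$ by self-contragredience. This proves the first assertion.

Now let $8\mid n$. Write the product additively, and put $j=[0]^-$ and
\[
b(x,y)=q_L(x+y)+q_L(x)+q_L(y).
\]
The function $q_L$ is clearly invariant. For $x=[\lambda]^\delta$ and $u=[\beta]^\eps$ we have $q_L(x)=\la\lambda,\lambda\ra$, and so $b(x,u)=2\la\lambda,\beta\ra$. We claim that
\begin{equation}\label{E:add}
b(x,y+u)=b(x,y)+b(x,u)\qquad\text{for all }y\in S_L.
\end{equation}
This is clear for untwisted $y$. Let $y$ be twisted. Adding $j$ changes $q_L$ on twisted classes only, so $b(x,y+j)=b(x,y)$ and $b(x+j,y)=b(x,y)+1$. Put $f=f_\beta$. By Lemma \ref{L:f} and Theorem \ref{T:ADL}, we have $y+u\in\{y^f,y^f+j\}$ and $x^f=x+b(x,u)j$. Since $f^2=1$,
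\[
b(x,y+u)=b(x,y^f)=b(x^f,y)=b(x,y)+b(x,u).
\]

For arbitrary $x,y,u\in S_L$, the difference of the two sides of (\ref{E:add}) is the sum of $q_L$ over the eight linear combinations of $x,y,u$. It is unchanged on permuting the three classes or adding one to another. These operations can make two of the classes untwisted, so the difference vanishes. Hence $b$ is bilinear.

Finally, $b(j,y)=1$ for twisted $y$. So a vector of the radical is a class $[\lambda]^\pm$ other than $j$ with $\la\lambda,L^\circ\ra\subset\Z$. The only such class is $[0]^+$.
\end{proof}

\subsection{Main results}\label{S:main}
Parts (1)--(4) of the next theorem are Main results 1--4 of \cite[Section 3.4]{Sh1}, and part (5) is \cite[Proposition 3.16]{Sh1}.

\begin{thm}\label{T:main}
Let $L$ be an even lattice of rank $n$.
\begin{enumerate}
\item[(1)] $H_L\cong C_{\Aut(V_L)}(\theta)/\la\theta\ra$. If $L$ has no roots, this group is $O(\hat L)/\la\theta\ra\cong\Hom(L,\Z_2).(O(L)/\la-1\ra)$.
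\item[(2)] If $L$ is $2$-elementary totally even with determinant $2^m$, then $S_L$ is an $\F_2$-vector space of dimension $m+2$ under the fusion rules. If also $8\mid n$, it carries a non-singular $\Aut(V_L^+)$-invariant quadratic form.
\item[(3)] If $Q_L$ contains a twisted class, then $L$ is $2$-elementary totally even of rank $8$ or $16$. If also $L$ has no roots, then $L\cong\sqrt2E_8$ or $\BW$.
\item[(4)] If $L$ has no roots and $L\not\cong\sqrt2E_8,\BW$, then
\[
Q_L=\{[0]^-\}\cup\{[\lambda]^\pm\mid\lambda\in L^\circ\cap\tfrac12L,\ |(\lambda+L)_2|=2n\},
\]
and $Q_L\cup\{[0]^+\}$ is an $\F_2$-vector space under the fusion rules.
\item[(5)] If $L$ has no roots, then $\Aut(V_L^+)$ is generated by $O(\hat L)/\la\theta\ra$ and one triality for each frame. It is larger than $O(\hat L)/\la\theta\ra$ if and only if $L$ is obtained by Construction B.
\end{enumerate}
\end{thm}

\begin{proof}
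Parts (1) and (2) are Propositions \ref{P:stab} and \ref{P:quad}. Part (3) follows from Lemma \ref{L:orbit} and Proposition \ref{P:theta}. Part (4) follows from (3), Theorem \ref{T:gen} and Proposition \ref{P:P}. The generation in (5) is Theorem \ref{T:gen}. As no triality lies in $H_L$, the group exceeds $H_L$ exactly when $F_L\ne\emptyset$, and Lemma \ref{L:frame} completes the proof.
\end{proof}

For $L$ without roots, $\Aut(V_L^+)$ therefore has order $2^{n-1}|O(L)|\,|Q_L|$. It acts linearly on the space in (4), or on the space in (2) for the two exceptional lattices. The kernel lies in $H_L$, and the image of $H_L$ has index $|Q_L|$ in the full image. These are the data from which the shapes of individual groups are computed in \cite[Section 4]{Sh1}. We do not repeat those computations, on which Theorem \ref{T:main} no longer depends.

\section{Examples}\label{S:ex}
We close with the two extreme cases.

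\subsection{Even unimodular lattices without roots}
Here $L^\circ=L$, so there are no frames. Hence $\Aut(V_L^+)=O(\hat L)/\la\theta\ra$.

\subsection{$\sqrt2E_8$ and the Barnes--Wall lattice}
The exceptions in Theorem \ref{T:main} (4) are necessary.

\begin{pro}
If $L\cong\sqrt2E_8$ or $\BW$, then $Q_L$ contains twisted classes and $|Q_L|=527$.
\end{pro}

\begin{proof}
The lattice $\sqrt2L^\circ$ is isomorphic to $E_8$ or $\BW$, and has $2160$ or $4320$ vectors of norm $4$ respectively \cite{CS}. So Lemma \ref{L:135} applies, and $|Q_L^0|=271$. Since $272$ is not a power of $2$, Proposition \ref{P:P} shows that $Q_L\ne Q_L^0$. By Lemmas \ref{L:orbit} and \ref{L:f}, the twisted part of $Q_L$ has $|2L^\circ/2L|=256$ elements.
\end{proof}

\end{document}
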